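\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\def\cAg{c_{\text{A}}}
\def\ep{\varepsilon}
\def\tu{\tilde u}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[An exact determining form for the NSE]{An exact determining form for the 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determining form of Foias, Jolly, Kravchenko and Titi is a globally Lipschitz ordinary differential equation, in a space of low mode trajectories, whose long-term dynamics contains that of the two-dimensional Navier-Stokes equations (NSE). A form is constructed here, in the same space, whose long-term dynamics \emph{coincides} with that of the NSE. Its only bounded complete solutions are the traveling waves coming from the global attractor of the NSE. They attract all bounded sets in the topology of locally uniform convergence, and the flow on them is conjugate to the Navier-Stokes flow. The construction is explicit under the Jones-Titi condition, which asks for $O(G)$ modes, $G$ being the Grashof number; the original form needs at least order $G^2$. The absorbing radius is arbitrarily close to the optimal one. More generally, such a form exists for every finite system of linear parameters that determines the trajectories in the attractor in a Lipschitz way. In general it can neither commute with shifts nor attract in the uniform norm.
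\end{abstract}
\maketitle

\section{Introduction}

A finite set of Fourier modes is determining for the two-dimensional Navier-Stokes equations (NSE) if each trajectory in the global attractor $\cA$ can be recognized from the evolution of these modes alone \cite{FP}. For periodic flows, Jones and Titi \cite{JT} showed that $O(G)$ modes suffice, where $G$ is the Grashof number. With the constant found by Ilyin and Titi \cite{IT}, the wave vectors $|k|\le N$ are determining as soon as
\begin{equation}\label{JTcond}
N^2>G/\sqrt{\pi}\;.
\end{equation}

When a dissipative equation has an inertial manifold, finitely many modes solve an ordinary differential equation (ODE) whose global attractor is a copy of the original one \cite{FST,T}. Foias, Jolly, Kravchenko and Titi \cite{FJKT1} proposed a substitute which needs no spectral gap. Their \emph{determining form} is an equation $dv/dt=F(v)$, with $F$ globally Lipschitz, in the Banach space $X$ of bounded continuous low mode trajectories $s\mapsto v(s)$. They proved that it is dissipative, and that its traveling waves $v(t,s)=v_0(t+s)$ are the projections of the trajectories in $\cA$ \cite[Theorems 5.3, 6.2 and 7.1]{FJKT1}. This requires $N$ to be at least of order $G$, hence at least order $G^2$ modes. It also gives only an inclusion of one dynamics in the other. The maximal bounded invariant set is not identified, limits of solutions may carry a Reynolds force, and stationary solutions foreign to the NSE are not excluded \cite[Sections 6, 9 and 10]{FJKT1}.

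A second form, valid for general interpolants of grid size $h$, was given in \cite{FJKT2} under a condition of the type $h^{-2}\gtrsim G^{14}\log G$. There the trajectories in $\cA$ are steady states, and every solution moves along a line segment \cite{FJLT}, so the flow of the form does not reproduce that of the NSE. Determining modes are also known to satisfy delay equations \cite{HR,KKZ}. Finite-dimensional ODEs whose attractors approximate a copy of $\cA$ were obtained in \cite{PRS}, under a hypothesis on the Assouad dimension.

Our main result, Theorem \ref{main}, turns the inclusion into an equality, and does so under \eqref{JTcond}. We construct a globally Lipschitz $F:X\to X$ for which the traveling waves coming from $\cA$ are the only solutions bounded backward in time. They attract every bounded subset of $X$, uniformly on bounded intervals of $s$, and the flow on them is conjugate to the flow on $\cA$. We call such a form \emph{exact}. Every solution is exponentially close to the projection of a solution of the NSE with an exponentially decaying Reynolds force. The absorbing radius can be any number larger than the bound $\nu\kappa_0G$ satisfied on $\cA$; the radius in \cite{FJKT1} is of order $\nu\kappa_0G^2$, up to a logarithm, unless $N$ is increased further.

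There are two difficulties. First, under \eqref{JTcond} the estimate of \cite{JT} controls the high modes only near trajectories with moderate enstrophy dissipation, and a cut-off in the norm does not enforce this. In Section \ref{secExtend} we extend the low mode vector field from such trajectories by McShane's formula \cite{McS}, and add a damping proportional to the distance from them. (A damping proportional to an inconsistency also drives the form in \cite{FJKT2}.) Section \ref{secWaves} shows that the damping absorbs the error of the extension and then switches itself off. Second, the form must record its own past, while the generator $\partial/\partial s$ of the shift is unbounded. In Sections \ref{secForm} and \ref{secLimit} we replace this generator by a Lipschitz map which is stable, and is exact on true trajectories. The resulting form does not commute with shifts in $s$, and attraction is only local in $s$. Section \ref{secObs} shows that both features are in general unavoidable.

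In Section \ref{secOther} we remove the Grashof condition altogether. An exact form exists for \emph{any} finite system of linear parameters for which the recovery of trajectories in $\cA$ is Lipschitz (Theorem \ref{general}). This covers nodal values, volume elements and finite elements with $h^{-2}\gtrsim G$. We do not know whether the Lipschitz property can be weakened to injectivity. Nor do we claim that the power of $G$ in \eqref{JTcond} is optimal, or that each individual solution of the NSE is tracked by a solution of the form.

\section{Preliminaries on the Navier-Stokes equations}

We use the functional form
\begin{equation}\label{NSE}
\frac{du}{dt}+\nu Au+B(u,u)=f
\end{equation}
of the NSE on a periodic square $\Omega$ of side $2\pi/\kappa_0$; see \cite{CF,T} for the facts recalled here. The space $H$ consists of the square integrable, divergence-free fields of mean zero, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. We have $A=-\Delta$, and $B(u,v)$ is the Leray projection of $(u\cdot\nabla)v$; we write $B(u)=B(u,u)$. The space $V=D(A^{1/2})$ has the scalar product $((u,v))=(A^{1/2}u,A^{1/2}v)$ and the norm $\|\cdot\|$. The force $f\in H$ is nonzero and independent of time, and $G=|f|/(\nu^2\kappa_0^2)$.

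We choose units in which $\nu=\kappa_0=1$. Then $|f|=G$ and $|u|\le\|u\|\le|Au|$. A bound $\|u\|\le r$ reads $\|u\|\le\nu\kappa_0r$ in the original units. For $N\ge1$, let $P_N$ be the projector onto the wave vectors $|k|\le N$, and $Q_N=I-P_N$.

The identity $(B(u),Au)=0$ and its polarization give
\begin{equation}\label{polar}
(B(z+\eta)-B(z),A\eta)=-(B(\eta),Az)\;,\qquad z,\eta\in D(A)\;.
\end{equation}
Agmon's inequality $\|u\|_\infty\le\cAg|u|^{1/2}|Au|^{1/2}$ holds with $\cAg\le\pi^{-1/2}$ \cite{IT}. In particular,
\begin{equation}\label{high}
N\|\eta\|\le|A\eta|\;,\quad |B(\eta)|\le\frac{\cAg}{N}\|\eta\||A\eta|\;,\qquad \eta\in Q_ND(A)\;.
\end{equation}

Let $\cK$ be the set of solutions of \eqref{NSE} which are defined on $\bR$ and bounded in $V$. The attractor $\cA$ is compact in $V$, and $u\mapsto u(0)$ is a bijection of $\cK$ onto $\cA$. From $\frac{d}{dt}\|u\|^2+|Au|^2\le G^2$ we have
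\begin{equation}\label{attbnd}
\|u(t)\|\le G\;,\qquad \int_{t}^{t'}|Au|^2\le G^2(1+t'-t)\qquad(u\in\cK,\ t\le t')\;.
\end{equation}
We will need two standard lemmas.

\begin{lemma}\label{compact}
Let $u_n$ solve \eqref{NSE} on $[-T_n,\infty)$ with force $f+\cR_n(t)$. Suppose that $T_n\to\infty$, that $\sup_{n,t}\|u_n(t)\|<\infty$, and that $|\cR_n|\to0$ uniformly on bounded intervals. Then a subsequence converges in $H$, uniformly on bounded intervals, to an element of $\cK$.
\end{lemma}
\begin{proof}
On bounded intervals $u_n'$ is bounded in $V'$, so by interpolation the $u_n$ are equicontinuous in $H$. Apply the Arzel\`a-Ascoli theorem. The limit is a weak solution bounded in $V$, hence lies in $\cK$.
\end{proof}

Since the topologies of $H$ and $V$ agree on $\cA$, it follows that $\cK$ is compact in $C_{\rm loc}(\bR,V)$.

\begin{lemma}\label{smooth}
On $\cK$ the quantities $|Au|$, $|Au'|$, $|Au''|$ are uniformly bounded. If $\delta$ is the difference of two elements of $\cK$, then
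$$|A\delta(s)|+|A\delta'(s)|\le C\|\delta(s-1)\|\;,\qquad s\in\bR\;.$$
\end{lemma}
\begin{proof}
The elements of $\cK$ extend holomorphically to a fixed strip about $\bR$, where they are uniformly bounded in the complexification of $D(A)$ \cite[Ch.~12]{CF}. Cauchy's formula gives the first claim. In the strip, $|\delta'+A\delta|\le C\|\delta\|$. Along a ray $s-1+\sigma e^{i\theta}$ with $|\theta|\le\pi/4$ we thus have $\frac{d}{d\sigma}\|\delta\|^2\le C\|\delta\|^2$. Hence $\|\delta\|\le C\|\delta(s-1)\|$ on a disc of fixed radius about $s$. On successively smaller discs, Cauchy's formula bounds $\|\delta'\|$, the equation bounds $|A\delta|$, and Cauchy's formula bounds $|A\delta'|$.
\end{proof}

\section{Specific preliminaries}

Let $J$ be a nonzero bounded linear map from $D(A)$ onto a finite-dimensional normed space $E$. The main example is $J=P_N$, with the norm $\|\cdot\|$ on $E=P_NH$. Let $X=C_b(\bR,E)$, with the supremum norm $\|\cdot\|_X$, and let $\tau_tv(s)=v(t+s)$. By the \emph{local topology} we mean that of uniform convergence on bounded intervals of $s$. For a globally Lipschitz $F:X\to X$ we denote by $S(t)$, $t\in\bR$, the flow of $dv/dt=F(v)$, and by $v(t,s)$ the value of $v(t)$ at $s$.

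\begin{definition}
The map $J$ is \emph{Lipschitz determining} if for some constant $C$
\begin{equation}\label{lipdet}
\sup_{s}\|u_1(s)-u_2(s)\|\le C\|Ju_1-Ju_2\|_X\;,\qquad u_1,u_2\in\cK\;.
\end{equation}
\end{definition}

For $J=P_N$ this says that the map $W:P_Nu\mapsto Q_Nu$ of \cite{FJKT1} is Lipschitz on its original domain $P_N\cK$.

\begin{definition}
Let $J$ be one-to-one on $\cK$. The equation $dv/dt=F(v)$ is an \emph{exact determining form} for $J$ if $F:X\to X$ is globally Lipschitz and
\begin{enumerate}
\item[(E1)] some ball in $X$ absorbs every bounded set;
\item[(E2)] $v(t)=\tau_tJu$ is a solution for every $u\in\cK$;
\item[(E3)] if $\{v_n\}$ is bounded in $X$ and $t_n\to\infty$, then a subsequence of $S(t_n)v_n$ converges locally to an element of $J\cK$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{conseq}
For an exact determining form and $v_0\in X$, the following are equivalent:
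\begin{enumerate}
\item[(i)] $S(t)v_0$ is bounded for $t\le0$;
\item[(ii)] $S(t)v_0=\tau_tv_0$ for all $t$, that is, the solution is a traveling wave;
\item[(iii)] $v_0\in J\cK$.
\end{enumerate}
In the local topology, $J\cK$ is compact and attracts all bounded sets, and $Ju\mapsto u(0)$ is a homeomorphism onto $\cA$ which conjugates $S(t)$ to the flow of \eqref{NSE}. The only stationary solutions are the images of the steady states of \eqref{NSE}.
\end{proposition}
\begin{proof}
By (E2), (iii) implies (ii), which implies (i) because shifts preserve the norm. If (i) holds, apply (E3) to $v_0=S(n)S(-n)v_0$ to get (iii). The maps $u\mapsto Ju$ and $u\mapsto u(0)$ are continuous (Lemma \ref{smooth}) and one-to-one on the compact set $\cK$, so they are homeomorphisms onto their images. Attraction is a restatement of (E3). Finally, a stationary solution is some $Ju$ with $J\tau_tu=Ju$ for all $t$, so $u$ is steady.
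\end{proof}

\section{Extending the low mode vector field to $C_b(\bR,P_NH)$}\label{secExtend}

In Sections \ref{secExtend}--\ref{secLimit} we take $J=P_N$ and assume
\begin{equation}\label{Ncond}
N^2>\cAg G\;,
\end{equation}
which follows from \eqref{JTcond}. Given $r>G$, fix $\ep>0$ so small that $G+4\ep\le r$ and $\cAg(G+\ep)<N^2$. Set
$$
R=G+\ep\;,\qquad R_1=G+2\ep\;,\qquad 8\alpha=N^2-\cAg^2R^2N^{-2}>0\;.
$$
Unless stated otherwise, constants depend only on $G$, $N$, $r$ and $\ep$. For $v\in X$ let
$$
[v]=\left(\int_{-\infty}^0e^{4\alpha s}\|v(s)\|^2ds\right)^{1/2},\qquad \langle v\rangle=\|v(0)\|+[v]\;.
$$

\subsection{Admissible pieces and companions}
A function $\tu\in C([-T,0],V)\cap L^2(-T,0;D(A))$, with $0<T<\infty$, is called \emph{admissible} if it satisfies the $Q_N$-projection of \eqref{NSE} and
\begin{equation}\label{adm}
\|\tu(s)\|\le R\;,\qquad\int_s^{s'}|A\tu|^2\le R^2(1+s'-s)\qquad(-T\le s\le s'\le0)\;.
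\end{equation}
No equation is imposed on $P_N\tu$. By \eqref{attbnd}, the restrictions of elements of $\cK$ are admissible. For $v\in X$ put
$$
d(v;\tu)=\|v(0)-P_N\tu(0)\|+\left(\int_{-T}^0e^{4\alpha s}\|v-P_N\tu\|^2ds\right)^{1/2}+e^{-2\alpha T}\;.
$$
This is $1$-Lipschitz in $v$ for the seminorm $\langle\cdot\rangle$.

Let $p\in X$ with $\|p\|_X\le R_1$. A \emph{companion} of $p$ starting at $t_0$ is a function $q\in C([t_0,\infty),Q_NV)\cap L^2_{\rm loc}([t_0,\infty),D(A))$ with $\|q(t_0)\|\le R$ and
\begin{equation}\label{comp}
\frac{dq}{dt}+Aq+Q_NB(p+q)+(\|q\|-R)_+\,q=Q_Nf\;.
\end{equation}
For instance, if $u\in\cK$, then $Q_Nu$ is a companion of $P_Nu$. Take the scalar product of \eqref{comp} with $Aq$. By \eqref{polar}, \eqref{high} and the equivalence of norms on $E$,
\begin{align*}
\frac12\frac{d}{dt}\|q\|^2+|Aq|^2+(\|q\|-R)_+\|q\|^2&=(f-B(p),Aq)+(B(q),Ap)\\
&\le\tfrac12|Aq|^2+C(1+\|q\|^2)\;.
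\end{align*}
The cubic term dominates for large $\|q\|$, so every companion satisfies
\begin{equation}\label{qbnd}
\|q(t)\|\le R_2
\end{equation}
for a constant $R_2$. The same estimate holds for the Galerkin approximations. A subsequence of these converges strongly in $L^2_{\rm loc}([t_0,\infty),V)$, as for the NSE, which allows passage to the limit in the damping term. Thus a companion with $q(t_0)=0$ exists.

The next lemma is the argument of \cite{JT}. What matters for us is that the dissipation bound is needed for only one of the two functions compared.

\begin{lemma}\label{onesided}
Let $\|p\|_X\le R_1$, let $q$ be a companion of $p$ starting at $-T_0\le0$, and put $u=p+q$. Then for every admissible $\tu$
$$
\|u(0)-\tu(0)\|\le C\left(d(p;\tu)+e^{-2\alpha T_0}\right)\;.
$$
\end{lemma}
\begin{proof}
On $[-T_1,0]$, where $T_1=\min\{T,T_0\}$, let $\xi=p-P_N\tu$, $\eta=q-Q_N\tu$ and $z=\tu+\xi$, so that $u=z+\eta$. Since $\|Q_N\tu\|\le R$, we have $(\|q\|-R)_+((q,\eta))\ge0$. Subtract the two high mode equations and take the scalar product with $A\eta$. By \eqref{polar}, \eqref{high} and \eqref{qbnd},
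\begin{align*}
\frac12\frac{d}{dt}\|\eta\|^2+|A\eta|^2&\le(B(\eta),A\tu+A\xi)-(B(\xi,\tu)+B(z,\xi),A\eta)\\
&\le\frac{\cAg}{N}|A\tu|\|\eta\||A\eta|+C\|\xi\||A\eta|\;.
\end{align*}
By Young's inequality the right-hand side is at most
$$
\left(\frac12+\frac{2\alpha}{N^2}\right)|A\eta|^2+\frac{\cAg^2}{2N^2}|A\tu|^2\|\eta\|^2+C\|\xi\|^2\;.
$$
Since $4\alpha<N^2$, we obtain
$$
\frac{d}{dt}\|\eta\|^2+a(t)\|\eta\|^2\le C\|\xi\|^2\;,\qquad a=N^2-4\alpha-\cAg^2N^{-2}|A\tu|^2\;.
$$
By \eqref{adm} and the choice of $\alpha$, we have $\int_s^0a\ge4\alpha|s|-C$. Gronwall's inequality gives
$$
\|\eta(0)\|^2\le Ce^{-4\alpha T_1}+C\int_{-T_1}^0e^{4\alpha s}\|\xi(s)\|^2ds\;,
$$
and the lemma follows.
\end{proof}

Taking $u$ and $\tu$ from $\cK$, letting $T,T_0\to\infty$, and shifting time, we obtain

\begin{corollary}\label{PNlip}
If \eqref{Ncond} holds, then $P_N$ is Lipschitz determining.
\end{corollary}

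\subsection{The extension}
The map $\cN(u)=P_N(f-Au-B(u))$ is Lipschitz on bounded subsets of $V$. Let $m$ be a bound for $\|\cN(u)\|$ on $\|u\|\le R_1+R_2$, and let $\cN_j$ be the components of $\cN$ in an orthonormal basis of $E$. There is a constant $\ell$ such that, in the setting of Lemma \ref{onesided},
\begin{equation}\label{Nlip}
|\cN_j(u(0))-\cN_j(\tu(0))|\le\ell\left(d(p;\tu)+e^{-2\alpha T_0}\right)\;.
\end{equation}
Define $b:X\to[0,\ep]$, and the components of $\Psi:X\to E$, by
$$
b(v)=\min\Big\{\ep,\ \inf_{\tu}d(v;\tu)\Big\}\;,\qquad
\Psi_j(v)=\min\Big\{m,\ \inf_{\tu}\big(\cN_j(\tu(0))+\ell\, d(v;\tu)\big)\Big\}\;,
$$
where $\tu$ runs over all admissible functions. Both maps are Lipschitz for $\langle\cdot\rangle$, and $|\Psi_j|\le m$. Moreover, $b=0$ on $P_N\cK$, and $b(v)=\ep$ if $\|v(0)\|\ge R_1$.

By \eqref{Nlip},
$$
-\ell e^{-2\alpha T_0}\le\Psi_j(p)-\cN_j(u(0))\le2\ell\inf_{\tu}d(p;\tu)+\ell e^{-2\alpha T_0}\;.
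$$
If the infimum exceeds $\ep$, we use instead $|\Psi_j(p)-\cN_j(u(0))|\le2m=2mb(p)/\ep$. In either case, for $p$, $q$, $u$ as in Lemma \ref{onesided},
\begin{equation}\label{error}
\|\Psi(p)-\cN(u(0))\|\le C_1\left(b(p)+e^{-2\alpha T_0}\right)\;.
\end{equation}

Now choose $K$ so that
\begin{equation}\label{Kcond}
K\ge\frac{C_1^2}{2G}\;,\qquad K\ep R_1\ge1+\sup_{v\in X}\|\Psi(v)\|\;.
\end{equation}
Let $\rho$ be the nearest point projection of $E$ onto the ball $\|\cdot\|\le R_1$, and define
\begin{equation}\label{Phi}
\Phi(v)(s)=\Psi(\tau_sv)-Kb(\tau_sv)\,\rho(v(s))\;.
\end{equation}

\begin{lemma}\label{Philem}
The map $\Phi$ takes $X$ into $X$ and commutes with shifts. There are constants $C_2,L>0$ such that
\begin{enumerate}
\item[(i)] $\|\Phi(v)\|_X\le C_2$ and $\|\Phi(v_1)(s)-\Phi(v_2)(s)\|\le L\langle\tau_s(v_1-v_2)\rangle$;
\item[(ii)] $((\Phi(v)(s),v(s)))\le-\|v(s)\|$ whenever $\|v(s)\|\ge R_1$;
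\item[(iii)] $\Phi(P_Nu)=P_Nu'$ for every $u\in\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\Psi$, $b$, $\rho$ are bounded and Lipschitz, which gives (i). By dominated convergence $s\mapsto\tau_sv$ is continuous for $\langle\cdot\rangle$, so $\Phi(v)\in X$. In (ii) we have $b(\tau_sv)=\ep$, and \eqref{Kcond} applies. For (iii), use \eqref{error} with $b=0$ and $T_0\to\infty$.
\end{proof}

\section{Traveling waves}\label{secWaves}

The map $\Phi$ need not resemble the Navier-Stokes vector field far from the admissible functions. We show that the delay equation $p'=\Phi(p)$ nevertheless has no long-term dynamics of its own.

\begin{proposition}\label{closure}
Let $p\in X$, with $\|p\|_X\le R_1$, be $C^1$ on $[0,\infty)$. Suppose that for some $0<\gamma\le2\alpha$
$$
\|p'(t)-\Phi(p)(t)\|\le C_0e^{-\gamma t}\;,\qquad t>0\;.
$$
Then $p=P_Nu$ on $[t_1,\infty)$, where $u$ solves \eqref{NSE} with a force $f+\cR(t)$, and
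$$
\|u(t)\|\le R\;,\qquad\cR(t)\in P_NH\;,\qquad\|\cR(t)\|\le Ce^{-\gamma t}\;.
$$
The constants $t_1$ and $C$ may depend on $C_0$ and $\gamma$, but not on $p$.
\end{proposition}
\begin{proof}
Let $q$ be a companion with $q(0)=0$. Put $u=p+q$, $b=b(\tau_tp)$ and $\cR=p'-\cN(u)$. Then
\begin{equation}\label{ueq}
\frac{du}{dt}+Au+B(u)+(\|q\|-R)_+\,q=f+\cR\;.
\end{equation}
By \eqref{Phi}, and by \eqref{error} applied to $\tau_tp$ with $T_0=t$,
\begin{equation}\label{Rbnd}
\|\cR+Kb\,p\|\le C_1b+(C_0+C_1)e^{-\gamma t}\;.
\end{equation}
Since $0\le b\le\ep$, it follows from \eqref{Kcond} that
$$
(\cR,Au)=((\cR,p))\le b\left(C_1\|p\|-K\|p\|^2\right)+Ce^{-\gamma t}\le\frac{\ep G}{2}+Ce^{-\gamma t}\;.
$$
Taking the scalar product of \eqref{ueq} with $Au$, we find
$$
\frac{d}{dt}\|u\|^2+|Au|^2\le G^2+\ep G+Ce^{-\gamma t}\;.
$$
Now $G^2+\ep G<R^2$ and $\|u(0)\|\le R_1$. Hence there is $t_1$ such that, for $t\ge t_1$, we have $\|u(t)\|\le R$ and the right-hand side is at most $R^2$. On $[t_1,\infty)$ the damping term in \eqref{ueq} therefore vanishes, and the bounds \eqref{adm} hold. Thus $\tau_tu$ is admissible on $[t_1-t,0]$, so that $b\le e^{-2\alpha(t-t_1)}$. Insert this in \eqref{Rbnd}.
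\end{proof}

This already extends the theorem of \cite{FJKT1} to the range \eqref{Ncond}. Set $\lambda=2C_2/\ep$, and let $\rho$ act on $X$ pointwise in $s$.

\begin{theorem}\label{equiv}
Suppose \eqref{Ncond} holds. The map $F_0(v)=\Phi(v)-\lambda(v-\rho(v))$ is globally Lipschitz on $X$ and commutes with shifts. For $dv/dt=F_0(v)$ the ball of radius $r$ is absorbing, and a solution is a traveling wave if and only if $v(0)\in P_N\cK$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{Philem}. Variation of constants gives $\|v(t)\|_X\le e^{-\lambda t}\|v(0)\|_X+R_1+C_2/\lambda$, and $R_1+C_2/\lambda<r$. If $u\in\cK$, then $t\mapsto\tau_tP_Nu$ is $C^1$ in $X$ by Lemma \ref{smooth}, and is a solution by Lemma \ref{Philem}(iii).

Conversely, if $\tau_tp$ is a solution, then $p'=F_0(p)$ on $\bR$. By Lemma \ref{Philem}(ii), $\|p\|'\le-1$ wherever $\|p\|\ge R_1$. As $p$ is bounded, $\|p\|_X\le R_1$, so $p'=\Phi(p)$. Apply Proposition \ref{closure} to $\tau_{-n}p$, shift back, and let $n\to\infty$ by Lemma \ref{compact}. This gives $p\in P_N\cK$.
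\end{proof}

\section{The determining form and its absorbing ball}\label{secForm}

The form in Theorem \ref{equiv} is in general not exact (see Section \ref{secObs}). We now add to it a term which carries information away from $s=0$ in both directions. Let $L_1=L(1+(2\alpha)^{-1/2})$ and
\begin{equation}\label{mu}
\mu=\max\left\{1,\ 5\alpha,\ 12L,\ 8L_1^2/\alpha,\ 8L^2/\alpha^2\right\}\;.
\end{equation}
Define bounded linear operators on $X$ by
\begin{align*}
(\Gamma g)(s)&=\mu\int_s^0e^{-\mu|s-\sigma|}g(\sigma)\,d\sigma\;,\\
(Dv)(s)&=\mu\left(e^{-\mu|s|}v(0)-\sgn(s)(\Gamma v)(s)-v(s)\right)\;.
\end{align*}
The first integral is oriented, and makes sense for any bounded measurable $g$. Both $\Gamma g$ and $Dv$ vanish at $s=0$. Since $\|(\Gamma g)(s)\|\le(1-e^{-\mu|s|})\|g\|_X$, the operators $\Gamma$ and $D+\mu I$ have norms at most $1$ and $\mu$. Our determining form is
\begin{equation}\label{form}
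\frac{dv}{dt}=F(v):=(I-\Gamma)\Phi(v)+Dv-\lambda(v-\rho(v))\;.
\end{equation}

If $y\in X$ is a Lipschitz function of $s$, integration by parts gives $Dy=\Gamma y'$. If also $\|y\|_X\le R_1$, then
\begin{equation}\label{Fy}
F(y)=y'-(I-\Gamma)(y'-\Phi(y))\;.
\end{equation}
By Lemma \ref{Philem}(iii), $\tau_tP_Nu$ therefore solves \eqref{form} for every $u\in\cK$.

The map $F$ is globally Lipschitz on $X$. It is also Lipschitz for the norm $\|v\|_w=\sup_se^{-\alpha|s|}\|v(s)\|$. Indeed, $\langle\tau_sv\rangle\le Ce^{\alpha|s|}\|v\|_w$, while $(\Gamma v)(s)$ and $(Dv)(s)$ involve only the values of $v$ between $0$ and $s$. On bounded sets this norm induces the local topology.

Finally, $\|F(v)+(\mu+\lambda)v\|_X\le\mu\|v\|_X+\lambda R_1+2C_2$. Variation of constants and Gronwall's inequality yield
$$
\|v(t)\|_X\le e^{-\lambda t}\|v(0)\|_X+R_1+\ep\;,\qquad t\ge0\;.
$$
As $R_1+\ep<r$, we have proved the following.

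\begin{proposition}\label{ODE}
Equation \eqref{form} has a globally Lipschitz right-hand side and satisfies \textup{(E1)}, with the ball of radius $r$, and \textup{(E2)}. For every $t\in\bR$, the map $S(t)$ is continuous on bounded sets in the local topology.
\end{proposition}

\begin{remark}
A radius smaller than $G$ is in general impossible. If $Af=f$, then $u=f$ is a steady state with $\|P_Nu\|=G$.
\end{remark}

\section{Limits of time translated solutions}\label{secLimit}

Let $v$ solve \eqref{form}, and put $p(t)=v(t,0)$. Then
$$p'=\Phi(v(t))(0)-\lambda(p-\rho(p))\;,$$
so $\|p\|'\le-1$ wherever $\|p\|\ge R_1$. After a time which is uniform for bounded sets of initial data, we therefore have
\begin{equation}\label{entered}
\|v(t)\|_X\le r\;,\qquad\|p(t)\|\le R_1\;.
\end{equation}
We now show that $v(t)$ synchronizes with the actual past and future of $p$. Let $\gamma=\alpha/2$.

\begin{proposition}\label{sync}
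Suppose \eqref{entered} holds for $t\ge0$, and set $p(t)=p(0)$ for $t<0$. Then for $t>0$ and $s\in\bR$
$$
\|p'(t)-\Phi(p)(t)\|\le Ce^{-\gamma t}\;,\qquad\|v(t,s)-p(t+s)\|\le Ce^{\mu|s|-\gamma t}\;.
$$
\end{proposition}
\begin{proof}
Put $\beta=p'-\Phi(p)$ and $z(t)=v(t)-\tau_tp$. The function $p$ is Lipschitz, $\|\beta\|\le2C_2$, and $z(t,0)=0$. For $t>0$ we have $\beta(t)=\Phi(v(t))(0)-\Phi(\tau_tp)(0)$, so
\begin{equation}\label{beta}
\|\beta(t)\|\le L[z(t)]\;.
\end{equation}
Applying \eqref{Fy} to $y=\tau_tp$, we find for $t>0$ and $t+s\ne0$
\begin{equation}\label{zeq}
\frac{\partial z}{\partial t}=-\mu\left(z+\sgn(s)\Gamma z\right)+(I-\Gamma)g-\lambda(v-\rho(v))\;,
\end{equation}
where $g=\Phi(v)-\Phi(\tau_tp)-\tau_t\beta$. Because $\|p\|_X\le R_1$, we have $((v-\rho(v),z))\ge0$ at each $(t,s)$. The last term in \eqref{zeq} can thus be dropped in both estimates below.

\emph{The past.} Let $|\cdot|_\alpha$ and $(\cdot,\cdot)_\alpha$ be the norm and scalar product of the Hilbert space $L^2((-\infty,0),e^{2\alpha s}ds;E)$. Set $Z=|z|_\alpha^2$ and $\Xi=|\tau_t\beta|_\alpha^2$. Then $[z]^2\le Z$, and \eqref{beta} gives
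\begin{equation}\label{Xieq}
\Xi'=-2\alpha\Xi+\|\beta(t)\|^2\le-2\alpha\Xi+L^2Z\;.
\end{equation}
By Fubini's theorem, $\int_{-\infty}^0e^{2\alpha s}[\tau_sz]^2ds\le Z/(2\alpha)$. Lemma \ref{Philem}(i) then gives $|g|_\alpha^2\le2L_1^2Z+2\Xi$.

By Young's convolution inequality, $\Gamma$ has norm at most $\theta=\mu/(\mu+\alpha)$ in this Hilbert space. With $\zeta=(I-\Gamma^*)z$ we have
$$
2((I-\Gamma)z,z)_\alpha=|z|_\alpha^2+|\zeta|_\alpha^2-|\Gamma^*z|_\alpha^2\ge(1-\theta^2)Z+|\zeta|_\alpha^2\;.
$$
Also $\mu(1-\theta^2)\ge3\alpha/2$, since $\mu\ge5\alpha$. For $s<0$ the first term on the right of \eqref{zeq} is $-\mu(I-\Gamma)z$, so
$$
Z'\le-\frac{3\alpha}{2}Z-\mu|\zeta|_\alpha^2+2|g|_\alpha|\zeta|_\alpha\le-\frac{3\alpha}{2}Z+\frac{2L_1^2Z+2\Xi}{\mu}\;.
$$
Combine this with \eqref{Xieq}. By \eqref{mu}, the function $Z+\alpha\Xi/(4L^2)$ decays at least like $e^{-\alpha t}$. Hence $[z(t)]\le Ce^{-\gamma t}$, and \eqref{beta} gives the first claim. Since $\beta$ is bounded, $\|\beta(t)\|\le Ce^{-\gamma t}$ for negative $t$ as well.

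\emph{The whole line.} Let $|z|_*=\sup_se^{-\mu|s|}\|z(s)\|$. Direct integration shows that $|\Gamma g|_*\le|g|_*/2$ for any $g$. For $s\le0$ we have $[\tau_sz]\le e^{2\alpha|s|}[z]$, and for $s>0$
$$
[\tau_sz]^2\le[z]^2+\frac{e^{2\mu s}}{2\mu}|z|_*^2\;.
$$
Thus $e^{-\mu|s|}[\tau_sz]\le[z]+|z|_*$ for all $s$, and by the first step $|g|_*\le2L|z|_*+Ce^{-\gamma t}$. For each $s$ and almost every $t$, \eqref{zeq} now gives
$$
\frac{\partial}{\partial t}\|z(t,s)\|\le-\mu\|z(t,s)\|+e^{\mu|s|}\left(\Big(\frac\mu2+3L\Big)|z(t)|_*+Ce^{-\gamma t}\right)\;.
$$
Since $3L\le\mu/4$, it follows that
$$
|z(t)|_*\le e^{-\mu t}|z(0)|_*+\int_0^te^{-\mu(t-t')}\left(\frac{3\mu}{4}|z(t')|_*+Ce^{-\gamma t'}\right)dt'\;.
$$
As $\mu/4>\gamma$, Gronwall's inequality yields $|z(t)|_*\le Ce^{-\gamma t}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $f\in H$, $N^2>\cAg G$ and $r>G$. Then \eqref{form} is an exact determining form for $P_N$, so that all the conclusions of Proposition \ref{conseq} hold, and the ball of radius $r$ is absorbing.

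Moreover, for each bounded set in $X$ there are constants $T,C$ with the following property. If $v$ starts in this set, then $v(t,0)=P_Nu(t)$ for $t\ge T$, where $u$ solves \eqref{NSE} with a force $f+\cR(t)$, $\cR(t)\in P_NH$, and
$$
\|u(t)\|\le r\;,\qquad\|\cR(t)\|\le Ce^{-\gamma t}\;,\qquad\|v(t,s)-P_Nu(t+s)\|\le Ce^{\mu|s|-\gamma t}
$$
whenever $t\ge T$ and $t+s\ge T$.
\end{theorem}
\begin{proof}
Shift time so that \eqref{entered} holds for $t\ge0$. Propositions \ref{sync} and \ref{closure} then give the second part. In view of Corollary \ref{PNlip} and Proposition \ref{ODE}, it remains to prove (E3). Let $v_n$ be solutions starting in a bounded set, let $u_n$ correspond to $v_n$ as above, and let $t_n\to\infty$. By Lemma \ref{compact}, a subsequence of $\tau_{t_n}u_n$ converges to some $u\in\cK$. By the last estimate of the theorem, $v_n(t_n)\to P_Nu$ locally along this subsequence.
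\end{proof}

\section{Two obstructions}\label{secObs}

We show next that the special role of $s=0$, and the use of the local topology, are not artifacts of the construction.

\begin{proposition}\label{obs}
Let $J$ be Lipschitz determining, and let $F:X\to X$ be any globally Lipschitz map satisfying \textup{(E1)} and \textup{(E2)}.
\begin{enumerate}
\item[(i)] If the set of steady states of \eqref{NSE} is disconnected and $F$ commutes with shifts, then there is a solution, bounded on $\bR$, which does not lie in $J\cK$.
\item[(ii)] Suppose that $\cA$ is not a single point, and that some steady state $u^*$ has a neighborhood in $V$ containing no other trajectory from $\cK$ (for instance, $u^*$ is hyperbolic). Then $J\cK$ does not attract bounded sets in the norm of $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The space $E$ of constant functions is invariant. The dissipative ODE induced on $E$ has a compact connected global attractor $\cA_0$ \cite{T}, which contains the image under $J$ of every steady state. If $\cA_0\subset J\cK$, then each point of $\cA_0$ is some $Ju$ with $J\tau_tu=Ju$, so $u$ is steady. Then $\cA_0$ is homeomorphic to the set of steady states, a contradiction.

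(ii) By \eqref{lipdet} there is $\delta>0$ such that $\|Ju-Ju^*\|_X\ge2\delta$ for all $u\in\cK\setminus\{u^*\}$. Fix such a $u$. The image under $S(t)$ of the segment from $Ju^*$ to $Ju$ is connected, and joins $Ju^*$ to $J\tau_tu$. For every $t$ it therefore contains a point at distance $\delta$ from $Ju^*$, and this point is at distance at least $\delta$ from $J\cK$.
\end{proof}

\begin{remark}
The steady states form a disconnected set as soon as there are at least two, one of them nondegenerate. This occurs for Kolmogorov forces \cite{Y}. The form in \cite{FJKT1} commutes with shifts, so in that case its maximal bounded invariant set is strictly larger than $P_N\cK$.
\end{remark}

\section{Other determining parameters}\label{secOther}

We finish by showing that an exact form exists throughout the range in which the recovery of trajectories is Lipschitz. The form is obtained from \eqref{form} by a change of variables, and we give up the estimates of Theorem \ref{main}.

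We need extensions which are both Lipschitz and locally continuous. Results of this kind are due to Matou\v{s}kov\'a \cite{Mat}; we give a direct proof of the case used here.

\begin{lemma}\label{ext}
Let $U$ and $U'$ be spaces of bounded continuous functions on $\bR$ or $\bZ$, with values in finite-dimensional spaces. Let $\cC\subset U$ be nonempty and compact in the local topology. Suppose $g:\cC\to U'$ is bounded, Lipschitz for the norms, and continuous for the local topologies. Then $g$ extends to a map $U\to U'$ which is Lipschitz for the norms and continuous for the local topologies.
\end{lemma}
\begin{proof}
We may assume that $U'$ consists of real functions. Let $L_g$ be the Lipschitz constant, let $|x|_k=\sup_{|s|\le k}|x(s)|$, and put
$$
g_k(x)(s)=\min_{a\in\cC}\big(g(a)(s)+L_g|x-a|_k\big)\;,\qquad k=0,1,\dots
$$
These functions increase with $k$, and are jointly continuous in $x$ (locally) and $s$. For $x\in\cC$ we have $g_k(x)\le g(x)$. If $a$ is a limit point of the minimizers, then
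$$\lim_kg_k(x)(s)\ge g(a)(s)+L_g\|x-a\|_U\ge g(x)(s)\;.$$
By Dini's theorem, the bounded continuous functions $\omega_k(s)=\max_{x\in\cC}(g(x)(s)-g_k(x)(s))$ tend to zero locally uniformly. The map $\hat g=\inf_k(g_k+\omega_k)$ agrees with $g$ on $\cC$, is $L_g$-Lipschitz, and is bounded in $s$ for each $x$. Since $g_j+\omega_j\ge g_k$ for $j\ge k$,
$$
0\le\min_{j\le k}(g_j+\omega_j)-\hat g\le\omega_k\;.
$$
Hence $\hat g$ is also jointly continuous, which is the required continuity.
\end{proof}

\begin{theorem}\label{general}
Every Lipschitz determining $J$ admits an exact determining form in $X=C_b(\bR,E)$.
\end{theorem}

Note that \eqref{lipdet} is equivalent to the conjugacy $Ju\mapsto u(0)$ being Lipschitz from the norm of $X$ to $V$. Thus \eqref{lipdet} is necessary and sufficient for an exact form with a Lipschitz conjugacy.

The proof follows Klee's idea of moving one copy of a set onto another by shears in a product space \cite{Kl}. A Lipschitz shear need not preserve Lipschitz vector fields, so we average it along the flow.

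\begin{proof}
\emph{Step 1: a splitting of $X$.} By \eqref{lipdet} and Lemma \ref{smooth}, the differences $p=Ju_1-Ju_2$ satisfy $\|p'\|_X\le L_0\|p\|_X$ for some $L_0>0$. Let $l=1/L_0$ and $\Sigma v=(v(nl))_{n\in\bZ}\in U:=\ell^\infty(\bZ,E)$. Every $s$ is within $l/2$ of a node $nl$, so for such differences
\begin{equation}\label{sample}
\|p\|_X\le2\|\Sigma p\|_U\;.
\end{equation}
Choose $M\ge1$ with $M^2>\cAg G$. Let $Y=C_b(\bR,P_MH)$, and let $F_M:Y\to Y$ be the form of Theorem \ref{main} for $P_M$.

Let $\cC_0(E)$ be the space of continuous $E$-valued functions on $[0,l]$ which vanish at both ends. Subtracting the chord on each interval $[nl,(n+1)l]$ gives isomorphisms
$$
X\cong U\times\ell^\infty(\bZ,\cC_0(E))\;,\qquad Y\cong\ell^\infty\big(\bZ,P_MH\times\cC_0(P_MH)\big)\;,
$$
under which local convergence becomes termwise convergence. Both $\cC_0(E)$ and $P_MH\times\cC_0(P_MH)$ are isomorphic to $C[0,1]$. This follows from Miljutin's theorem, that the continuous functions on any uncountable compact metric space form a space isomorphic to $C[0,1]$ \cite{AK}, and from the fact that closed subspaces of equal finite codimension are isomorphic. Applying an isomorphism termwise, we obtain a linear map $\Pi:X\to Y$ such that $v\mapsto(\Sigma v,\Pi v)$ is an isomorphism of $X$ onto $U\times Y$, both for the norms and for the local topologies. We identify $X$ with $U\times Y$ in this way.

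\emph{Step 2: an auxiliary equation.} For $u\in\cK$ put $x_u=\Sigma Ju$ and $y_u=P_Mu$. By \eqref{lipdet}, \eqref{sample} and Corollary \ref{PNlip}, each of $x_u$ and $y_u$ determines $u$ in a Lipschitz way. Since $\cK$ is compact, this dependence is also continuous in the local topologies. By Lemma \ref{smooth}, the maps
$$
\chi(y_u)=\Sigma J(u+u')\;,\qquad\phi_0(x_u)=\Pi Ju-P_Mu\;,\qquad\phi_1(x_u)=\Pi Ju'-P_Mu'
$$
satisfy the hypotheses of Lemma \ref{ext}. Extend them to $\chi:Y\to U$ and $\phi_0,\phi_1:U\to Y$, and consider, for $w=(x,y)\in U\times Y$,
\begin{equation}\label{aux}
\frac{dx}{dt}=-x+\chi(y)\;,\qquad\frac{dy}{dt}=F_M(y)\;.
\end{equation}
This system has an absorbing ball, and a global Lipschitz constant $\Lambda$ for the maximum norm on $U\times Y$. With $w_u=(x_u,y_u)$, the curves $t\mapsto w_{\tau_tu}$ are solutions. By Proposition \ref{ODE} and variation of constants, the flow of \eqref{aux} is continuous on bounded sets in the local topology, for each $t\in\bR$.

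Let $(x_n,y_n)$ be solutions starting in a bounded set, and let $t_n\to\infty$. Along a subsequence $y_n(t_n)\to y_u$ locally for some $u\in\cK$. Hence $y_n(t_n+t)\to y_{\tau_tu}$ locally for each $t$. By dominated convergence,
$$
x_n(t_n)=e^{-t_n}x_n(0)+\int_{-t_n}^0e^t\chi(y_n(t_n+t))\,dt\ \longrightarrow\ \int_{-\infty}^0e^t\,\Sigma J\tau_t(u+u')\,dt=x_u
$$
locally. So \eqref{aux} has the properties (E1)--(E3), with $w_u$ in place of $Ju$.

\emph{Step 3: the averaged shear.} Let $x(t;w)$ be the first component of the solution of \eqref{aux} through $w$. For $k>\Lambda$ define
$$
\phi(w)=\int_{-\infty}^0e^{kt}(k\phi_0+\phi_1)(x(t;w))\,dt\in Y\;.
$$
Solutions separate at most like $e^{\Lambda|t|}$, so the integral converges and $\phi$ is Lipschitz. By dominated convergence, $\phi$ is continuous on bounded sets in the local topology. Since $\frac{d}{dt}\phi_0(x_{\tau_tu})=\phi_1(x_{\tau_tu})$, we have $\phi(w_u)=\phi_0(x_u)$. Along every solution of \eqref{aux},
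\begin{equation}\label{along}
\frac{d}{dt}\phi(w(t))=(k\phi_0+\phi_1)(x(t))-k\phi(w(t))\;.
\end{equation}
If $w_1=(x,y_1)$ and $w_2=(x,y_2)$, then $\|x(t;w_1)-x(t;w_2)\|_U\le(e^{\Lambda|t|}-1)\|y_1-y_2\|_Y$. Therefore
$$
\|\phi(w_1)-\phi(w_2)\|_Y\le\frac{C(k+1)\Lambda}{k(k-\Lambda)}\|y_1-y_2\|_Y\;,
$$
with $C$ independent of $k$. Fix $k$ so that the coefficient is at most $1/2$.

By the contraction principle, $\Theta(x,y)=(x,y+\phi(x,y))$ is a Lipschitz bijection of $U\times Y=X$ with a Lipschitz inverse. If $w(t)$ solves \eqref{aux}, then by \eqref{along} the curve $v(t)=\Theta(w(t))$ is $C^1$, and its derivative is a fixed globally Lipschitz function of $w(t)=\Theta^{-1}(v(t))$. This defines a globally Lipschitz ODE in $X$. Finally, $\Theta(w_u)=(\Sigma Ju,\Pi Ju)=Ju$, and $\Theta$ is continuous on bounded sets in the local topology. Hence (E1)--(E3) follow from Step 2.
\end{proof}

The interpolants of \cite{CJT,FJKT2}, which include those built from nodal values, volume elements and finite elements, satisfy
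\begin{equation}\label{interp}
|w-Jw|\le c_1h\|w\|+c_2h^2|Aw|\;,\qquad w\in D(A)\;,
\end{equation}
where $h$ is the grid size.

\begin{corollary}
Let $J:D(A)\to L^2(\Omega)^2$ be a nonzero linear map of finite rank satisfying \eqref{interp}. If $2\cAg(c_1^2+2c_2)h^2G<1$, then $J$ admits an exact determining form.
\end{corollary}
\begin{proof}
We verify \eqref{lipdet} by the argument of \cite{JT,CJT}. Let $n^{-2}=(c_1^2+2c_2)h^2$ and $a=|w|^{1/2}|Aw|^{1/2}\ge\|w\|$. By \eqref{interp} and Young's inequality, $|w|\le2|Jw|+n^{-2}|Aw|$. Hence $n^2a^2\le2|Aw|^2+2n^4|Jw|^2$. For $w=u_1-u_2$, with $u_1,u_2\in\cK$, \eqref{polar} and Agmon's inequality give
$$
\frac{d}{dt}\|w\|^2+2|Aw|^2\le2\cAg a\|w\||Au_2|\le\frac{n^2}{2}a^2+\frac{2\cAg^2}{n^2}|Au_2|^2\|w\|^2\;.
$$
Consequently
$$
\frac{d}{dt}\|w\|^2+\left(\frac{n^2}{2}-\frac{2\cAg^2}{n^2}|Au_2|^2\right)\|w\|^2\le2n^4|Jw|^2\;.
$$
Since $n^2>2\cAg G$, the bound \eqref{attbnd} and Gronwall's inequality, applied from $-\infty$, give \eqref{lipdet}.
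\end{proof}

\end{document}
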